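\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\title[Finite group actions on homology six-spheres]
{A counting proof of Tamura's theorem on finite group actions on homology six-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tamura proved that a smooth effective action of a finite group $G$ on an integral homology $6$-sphere can have a fixed point set of odd Euler characteristic only if $G$ is $A_5$, $S_5$ or $A_5\times C_2$ and the fixed point set is a single point. We give a short proof of this theorem. Two counting arguments replace the classification of the finite simple subgroups of $SO(6)$ and the computer-aided study of the groups on that list.
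\end{abstract}

\maketitle

\section{Introduction}

All groups that act on manifolds in this paper are finite, and all manifolds and actions are smooth. The letter $\Sigma$ stands for a \emph{homology $6$-sphere}, that is, a closed $6$-manifold with the integral homology of $S^6$. We write $X^H$ for the fixed point set of $H$ in $X$, and $\chi$ for the Euler characteristic.

The problem of acting on a sphere with exactly one fixed point goes back to D.~Montgomery--H.~Samelson \cite{MonSam}. E.~Stein \cite{Ste} found the first example, and E.~Laitinen--M.~Morimoto \cite{LaiMor} determined the groups that act in this way on some sphere. No such action exists in dimensions below $6$ \cite{BucKwaSch,Dem,Fur}. E.~Laitinen--P.~Traczyk \cite{LaiTra} studied \emph{$2$-pseudofree} actions, in which the fixed point sets of nontrivial subgroups have dimension at most $2$. Among these actions on homotopy spheres of dimension at least $5$, only actions of $A_5$ on $S^6$ can have exactly one fixed point. Morimoto \cite{Mor1,Mor2} constructed one-fixed-point actions of $A_5$, $S_5$ and $A_5\times C_2$ on $S^6$, and conjectured that no other group occurs. S.~Tamura \cite{Tam} proved the conjecture in the stronger form given by the next two theorems.

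\begin{thm}[Tamura]\label{thm:main}
Let $G$ act effectively on $\Sigma$, preserving orientation. If $\chi(\Sigma^G)$ is odd, then $G\cong A_5$ and $\Sigma^G$ is a single point.
\end{thm}

If an effective action with $\chi(\Sigma^G)$ odd does not preserve orientation, Lemma \ref{lem:classical}(2) allows us to apply Theorem \ref{thm:main} to the orientation-preserving subgroup. This subgroup of index $2$ is therefore $A_5$, and its unique fixed point is fixed by $G$. As in \cite{Tam}, this gives the second theorem.

\begin{thm}[Tamura]\label{thm:main2}
Let $G$ act effectively on $\Sigma$, with some element reversing orientation. If $\chi(\Sigma^G)$ is odd, then $G\cong S_5$ or $G\cong A_5\times C_2$, and $\Sigma^G$ is a single point.
\end{thm}

The proof in \cite{Tam}, the only one known to us, lists the finite simple subgroups of $SO(6)$ by means of classification theorems for linear groups, including those of H.~F.~Blichfeldt \cite{Bli} and J.~H.~Lindsey \cite{Lin}. It then excludes $A_6$, $A_7$, $PSL(2,7)$ and $PSU(4,2)$ using GAP, explicit subgroups and tables of fixed point dimensions. Our purpose is to prove Theorem \ref{thm:main} without identifying any of these groups. Besides elementary group and representation theory, we need the finite subgroups of $SO(3)$, Frobenius' theorem and classical facts about fixed point sets. These are recalled in Section \ref{basic}. No result of \cite{Tam} is assumed.

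Suppose that $G$ acts effectively on $\Sigma$, preserves orientation and fixes a point $x$. After the choice of an invariant Riemannian metric, $G$ is a subgroup of $SO(V)$, where $V=T_x(\Sigma)$. Every $g\neq1$ then has $\dim V^g\in\{0,2,4\}$. We call $g$ \emph{elliptic} if $V^g=0$ and, following \cite{LanMik}, a \emph{rotation} if $\dim V^g=4$. In this setting, the following two lemmas take the place of the classification.

\begin{lem}\label{lem:rot}
If $G$ is nonabelian simple, $V$ is irreducible and $G$ contains a rotation, then $\Sigma^G$ consists of two points.
\end{lem}

\begin{lem}\label{lem:norot}
If $G$ is nonabelian simple, $V$ is irreducible and $G$ contains no rotation, then $\Sigma^G$ consists of two points.
\end{lem}

Both proofs start from the fact that an elliptic element has exactly one fixed point besides $x$. For Lemma \ref{lem:rot}, which is the main new step, we average $\det(1-g)$ to see that these points form one orbit. Intersection numbers show that every element of $G$ fixes a point of this orbit, so the orbit is a point by an observation of C.~Jordan \cite{Jor}. The weight $\det(1-g)$ is familiar from the elliptic pairing of characters \cite{Ree}. Intersection numbers were applied to one-fixed-point actions in \cite{Bor,BorMiz,Tam}, among other places.

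Lemma \ref{lem:norot} concerns $2$-pseudofree actions, and its statement is close to the theorem of Laitinen--Traczyk. We prove it directly, by imitating the classical count of poles for a finite subgroup of $SO(3)$.

The reduction of Theorem \ref{thm:main} to the two lemmas follows the strategy of \cite{BucKwaSch,Tam}, which is to examine minimal normal subgroups. From \cite{Tam} we also adapt the use of $SO(4)\to SO(3)\times SO(3)$ and the treatment of a normal subgroup $A_5$, part of which originates in \cite{LaiTra}. We shorten the reduction by passing first to a group with no subgroup of index $2$.

Sections \ref{sec:rot} and \ref{sec:norot} contain the proofs of the two lemmas, and Section \ref{sec:main} contains the reduction.

\section{Preliminaries}\label{basic}

We use three classical results on fixed point sets. For the first two, see \cite[Chapter III]{Bre}. The third is the Lefschetz formula for a periodic diffeomorphism.

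\begin{lem}\label{lem:classical}
Let $G$ act on $\Sigma$.
\begin{enumerate}
\item {\rm(Smith)} If $P$ is a $p$-subgroup with $\Sigma^P\neq\emptyset$, then $\Sigma^P$ is a $\bZ_p$-homology sphere. Thus it is connected if its dimension is positive, and it is a sphere if its dimension is at most $2$.
\item If $N$ is a normal subgroup of $2$-power index, then $\chi(\Sigma^N)\equiv\chi(\Sigma^G)\pmod 2$.
\item If $g\in G$ preserves orientation, then $\chi(\Sigma^g)=2$.
\end{enumerate}
\end{lem}

From now until the end of Section \ref{sec:norot}, the action is effective, preserves orientation and fixes $x$, and $V=T_x(\Sigma)$. For a subgroup $H$, let $\Sigma^H_x$ be the component of $\Sigma^H$ through $x$. It is a closed submanifold with tangent space $V^H$ at $x$. In particular, $\Sigma^H_x=\Sigma^K_x$ whenever $H\subset K$ and $V^H=V^K$.

\begin{lem}\label{lem:low}
Let $N$ be a normal subgroup of $G$. If $\Sigma^N$ is a sphere of dimension at most $2$, then so is $\Sigma^G$. This applies when $N$ is a $p$-group with $\dim V^N\leq2$.
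\end{lem}

\begin{proof}
An action on a sphere of dimension at most $2$ is equivalent to an orthogonal action. Apply this to the action of $G$ on $\Sigma^N$, which fixes $x$. The last statement is Smith's theorem.
\end{proof}

\begin{lem}\label{lem:meet}
If $H$ and $K$ are subgroups such that $V=V^H\oplus V^K$, with both summands nonzero, then $H$ and $K$ have a common fixed point other than $x$.
\end{lem}

\begin{proof}
Otherwise $\Sigma^H_x$ and $\Sigma^K_x$ meet transversely in one point, so their intersection number mod $2$ is $1$. But $H_i(\Sigma;\bZ_2)=0$ for $0<i<6$.
\end{proof}

\begin{prop}\label{prop:elliptic}
If $g$ is elliptic, then $\Sigma^g$ consists of $x$ and exactly one other point.
\end{prop}

\begin{proof}
If a Sylow subgroup $P$ of $\langle g\rangle$ has $\dim V^P\leq 2$, apply Lemma \ref{lem:low} to $\langle g\rangle$. Otherwise, $\Sigma^P$ is a connected $4$-manifold for each nontrivial Sylow subgroup $P$. Let $n$ be the number of distinct manifolds among these, and let $y\in\Sigma^g$.

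Take two distinct ones, $\Sigma^P$ and $\Sigma^Q$, with $|P|$ odd. The normal plane of $\Sigma^P$ at $y$ is an irreducible $\langle g\rangle$-module. Hence it either lies in $T_y(\Sigma)^Q$ or equals the normal plane of $\Sigma^Q$. In the second case, $\Sigma^P$ and $\Sigma^Q$ would both equal the component of $\Sigma^{PQ}$ through $y$. So the $n$ normal planes are mutually orthogonal, and $\dim T_y(\Sigma)^g=6-2n$ for every $y\in\Sigma^g$. Taking $y=x$ gives $n=3$. Thus $\Sigma^g$ is finite, and it has two points by Lemma \ref{lem:classical}(3).
\end{proof}

We close with the facts from group theory that we need. A subgroup $K$ of $H$, with $1\neq K\neq H$, is a \emph{Frobenius complement} if $K\cap hKh^{-1}=1$ for all $h\in H\setminus K$.

\begin{lem}[{Frobenius; see \cite[Sections 2.7 and 4.5]{Gor}}]\label{lem:frob}
Let $K$ be a Frobenius complement in a finite group $H$. The identity and the elements lying in no conjugate of $K$ form a normal subgroup $M$, called the kernel, and $|M|=[H:K]\equiv1\pmod{|K|}$. In particular, $H$ is not simple.
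\end{lem}

A finite subgroup of $SO(3)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and a Klein four-group in $SO(3)$ fixes no nonzero vector. Also, $SO(4)/\{\pm I\}\cong SO(3)\times SO(3)$.

The only simple group of order $60$ is $A_5$, and its automorphism group is $S_5$. Its nontrivial irreducible real modules have dimensions $3,3,4,5$. An outer automorphism exchanges the two modules of dimension $3$, and a $5$-cycle fixes no nonzero vector in the module of dimension $4$.

\section{Proof of Lemma \ref{lem:rot}}\label{sec:rot}

We first find enough rotations to which Lemma \ref{lem:meet} applies. This step is linear algebra.

\begin{prop}\label{prop:plane}
Suppose that $V$ is irreducible and that $G$ is generated by rotations. For every plane $L\subset V$ there is a rotation $t\in G$ with $V=L\oplus V^t$.
\end{prop}

\begin{proof}
For $0\neq w\in V$, consider the subspace
\[
A(w)=\{v\in V \mid (t-1)v\wedge(t-1)w=0\ \text{ for all rotations } t\in G\}.
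\]
It contains $w$, and $gA(w)=A(gw)$ for $g\in G$. If a rotation $s$ moves $w$, then $(s-1)A(w)$ is the line spanned by $(s-1)w$, and so
\begin{equation}\label{eq:split}
A(w)=\bR w+\bigl(A(w)\cap V^s\bigr).
\end{equation}

We claim that
\begin{equation}\label{eq:rank}
\dim\,(t-1)A(w)\leq1\quad\text{for every $w\neq0$ and every rotation $t$.}
\end{equation}
Fix $t$, and let $Z$ be the set of $w\neq0$ for which this dimension is $2$. By \eqref{eq:split}, $Z\subset V^t$. Let $w\in Z$, and let $s$ be a rotation that moves $w$. Since $tw=w$, \eqref{eq:split} shows that $t-1$ has rank $2$ on $A(w)\cap V^s$. This subspace lies in $sA(w)=A(sw)$, so $sw\in Z$. Hence $Z$ is invariant under all rotations, and thus under $G$. Its span is a proper submodule of $V$, so $Z$ is empty. This proves \eqref{eq:rank}.

If $0\neq v\in A(w)$, then \eqref{eq:rank} gives $A(w)\subset A(v)$. In particular $w\in A(v)$, so $A(v)=A(w)$ by symmetry.

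Now suppose that every rotation fixes a nonzero vector of $L$. Then $\dim\,(t-1)L\leq1$ for all rotations $t$, so $L\subset A(w)$ for $0\neq w\in L$. Therefore $A=A(w)$ is the same for all these $w$. Each rotation fixes one of them, and so preserves $A$. Hence $A=V$, contrary to \eqref{eq:rank}.
\end{proof}

\noindent
{\bf Proof of Lemma \ref{lem:rot}.}
Since $G$ is simple, its rotations generate it. Let $Y$ be the set of points other than $x$ that are fixed by some elliptic element. By Proposition \ref{prop:elliptic}, $Y$ is a finite $G$-set, and each elliptic element lies in the stabilizer $G_y$ of exactly one $y\in Y$.

\medskip\noindent
{\bf Assertion 1.} Every element of $G$ fixes a point of $Y$.
\smallskip

We note first that
\begin{equation}\label{eq:product}
V^g+V^t=V\quad\text{implies}\quad V^{gt}=V^g\cap V^t.
\end{equation}
Indeed, if $gtv=v$, then $tv-v=g^{-1}v-v$ is orthogonal to both $V^t$ and $V^g$, and so is zero.

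Suppose that $\dim V^g=2$. Choose a rotation $t$ with $V=V^g\oplus V^t$. By Lemma \ref{lem:meet}, $g$ and $t$ fix a common point $y\neq x$. By \eqref{eq:product}, $gt$ is elliptic, so $y\in Y$.

Suppose that $\dim V^g=4$. Proposition \ref{prop:plane}, applied to a plane in $V^g$, gives a rotation $t$ with $V^g+V^t=V$. By \eqref{eq:product}, $V^{gt}=V^{\langle g,t\rangle}$ is a plane. Hence $\Sigma^{gt}_x=\Sigma^{\langle g,t\rangle}_x\subset\Sigma^g$. Choose a rotation $s$ with $V=V^{\langle g,t\rangle}\oplus V^s$. By Lemma \ref{lem:meet}, the elements $g$, $t$, $s$ fix a common point $y\neq x$. By \eqref{eq:product}, $gts$ is elliptic, so again $y\in Y$. In particular, $Y$ is nonempty.

For elliptic elements and for the identity, the assertion is now clear.

\medskip\noindent
{\bf Assertion 2.} The group $G$ is transitive on $Y$.
\smallskip

For a subgroup $H$, put $b_i(H)=\dim(\Lambda^iV)^H$ and
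\[
e(H)=\frac1{|H|}\sum_{h\in H}\det\nolimits_V(1-h)=\sum_{i=0}^6(-1)^ib_i(H).
\]
The determinant is positive if $h$ is elliptic, and zero otherwise. The Hodge star commutes with $H$, identifies $\Lambda^iV$ with $\Lambda^{6-i}V$, and has square $-1$ on $\Lambda^3V$. So $b_3(H)$ is even, and
\[
e(H)=2-2b_1(H)+2b_2(H)-b_3(H)
\]
is an even integer. It follows that $e(G_y)\geq2$ for every $y\in Y$.

Irreducibility gives $b_1(G)=0$. We also have $b_2(G)=0$. For otherwise a nonzero skew-symmetric operator $J$ commutes with $G$. The symmetric operator $J^2$ is then a negative scalar, so a multiple of $J$ is an invariant complex structure. Thus $G\subset U(3)$, and $G\subset SU(3)$ by simplicity. But a rotation in $U(3)$ has eigenvalues $1,1,\lambda$ with $\lambda\neq1$, and does not lie in $SU(3)$. We conclude that $e(G)\leq2$.

Sorting the elliptic elements by their fixed points in $Y$, we obtain
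\[
2\geq e(G)=\sum_{y\in Y}\frac{|G_y|}{|G|}\,e(G_y)\geq2\,|Y/G|,
\]
which proves the assertion.

\medskip

By Assertion 2 and the orbit-counting formula, the elements of $G$ fix on average one point of $Y$. By Assertion 1, each of them then fixes exactly one. For the identity this says that $Y$ is a single point $y$. Hence $\{x,y\}\subset\Sigma^G\subset\Sigma^g=\{x,y\}$, where $g$ is any elliptic element.
\qed

\section{Proof of Lemma \ref{lem:norot}}\label{sec:norot}

In this section $G$ is nonabelian simple, $V$ is irreducible, and $\dim V^g\leq2$ for all $g\neq1$. We assume that $\Sigma^G$ does not consist of two points, and derive a contradiction.

An \emph{axis} is a plane of the form $L=V^g$. Let $K_L$ and $N_L$ be its pointwise and setwise stabilizers in $G$. If $1\neq h\in K_L$, then $V^h=L$. So the groups $K_L$ of distinct axes intersect trivially. Put $S_L=\Sigma^{K_L}_x$. For a power $h'$ of $h$ of prime order, $\Sigma^{h'}$ is a $2$-sphere containing the closed surface $S_L$. Since $S_L\subset\Sigma^h\subset\Sigma^{h'}$, we get
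\[
\Sigma^h=S_L\cong S^2\qquad(1\neq h\in K_L).
\]

\begin{prop}\label{prop:axis}
The group $N_L/K_L$ is nontrivial. It fixes $x$ and one other point $p(L)$ of $S_L$, and acts freely on the rest of $S_L$.
\end{prop}

\begin{proof}
We have $K_L\neq G$, since $V^G=0$. If $N_L=K_L$, then $K_L$ is a Frobenius complement in the simple group $G$, which is impossible.

The action of $N_L/K_L$ on $S_L$ is effective, fixes $x$, and is equivalent to an orthogonal action. So it remains to show that $N_L$ preserves the orientation of $L$. Suppose that $c\in N_L$ reverses it. Then $c$ has determinant $-1$ on both $L$ and $L^\perp$, and so has both eigenvalues $1$ and $-1$ on each. Thus $\dim V^{c^2}\geq4$, whence $c^2=1$. As $\dim V^c\leq2$, the element $c$ acts as $-1$ on a hyperplane of $L^\perp$. The same is true of $hc$, where $1\neq h\in K_L$. Then $h=(hc)c$ fixes the intersection of two hyperplanes of $L^\perp$, contrary to $V^h=L$.
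\end{proof}

Define the \emph{pole} $p(g)$ of an element $g\neq1$ as follows. If $g$ is elliptic, $p(g)$ is its fixed point other than $x$. Otherwise $p(g)=p(V^g)$. Then $g$ fixes $p(g)$, and $p(aga^{-1})=a\,p(g)$ for $a\in G$.

\begin{prop}\label{prop:pole}
Let $y$ be a pole, $H=G_y$, and $M=\{1\}\cup\{g\neq1\mid p(g)=y\}$. Then $H\neq G$, and $H$ has a Frobenius complement of the form $K_L$ with kernel $M$. The order $k$ of this complement is $2$ or $3$, and $\dim V^M=6-2k$.
\end{prop}

\begin{proof}
The group $H$ contains either an elliptic element or the setwise stabilizer of an axis. Hence $\Sigma^H=\{x,y\}$. It follows that $V^H=0$ and, by our assumption, that $H\neq G$.

Clearly $M\subset H$. If $M=H$, then for $a\notin H$ a nontrivial element of $H\cap aHa^{-1}$ would have the two poles $y$ and $ay$. So $H$ would be a Frobenius complement in $G$, which is impossible.

Take $h\in H\setminus M$. It fixes $y$, but $p(h)\neq y$. So $L=V^h$ is an axis and $y\in S_L\setminus\{x,p(L)\}$. By Proposition \ref{prop:axis}, $H\cap N_L=K_L$. Also $K_L\neq H$, since $V^H=0$. Thus $K_L$ is a Frobenius complement in $H$. Put $k=|K_L|$. The $H$-conjugates of $K_L$ contain $|H|(1-1/k)\geq|H|/2$ nontrivial elements, none of which lies in $M$. Any further element of $H\setminus M$ would give a second such set of nontrivial elements, disjoint from the first, and $H$ is too small for that. So $M$ is the kernel.

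There are $|M|$ conjugates of $K_L$ in $H$. In each, the traces on $V$ of the nontrivial elements add up to $2k-6$. Therefore
\[
0=|H|\dim V^H=\sum_{g\in H}\operatorname{tr}g=|M|\dim V^M+|M|(2k-6).
\]
This gives $\dim V^M=6-2k$, and so $k\leq3$.
\end{proof}

\noindent
{\bf Proof of Lemma \ref{lem:norot}.}
Let the poles fall into $r$ orbits. For the $i$th orbit, let $k_i$ and $m_i$ be the orders of the complement and the kernel in Proposition \ref{prop:pole}. Then $k_im_i<|G|$, and Lemma \ref{lem:frob} leaves two possibilities:
\[
k_i=2,\ \ m_i\in\{3,5,7,\dots\},\qquad\text{or}\qquad k_i=3,\ \ m_i\in\{4,7,10,\dots\}.
\]
The $i$th orbit has $|G|/(k_im_i)$ points, each of which is the pole of $m_i-1$ elements. Hence
\begin{equation}\label{eq:count}
\sum_{i=1}^r\Bigl(\frac1{k_i}-\frac1{k_im_i}\Bigr)=1-\frac1{|G|}.
\end{equation}
Since $k_im_i<|G|$, we have $\sum1/k_i>1$. On the other hand, the sum in \eqref{eq:count} is less than $1$, and its $i$th term is at least $1/3$ if $k_i=2$ and at least $1/4$ if $k_i=3$. So $r=3$, and both values of $k_i$ occur. Say $k_3=3$.

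In particular, some $K_L$ has order $3$. It is contained in the kernel $M$ at the pole $p(L)$. As $3$ divides $|M|$, this pole has $k=2$. So $V^M$ is a plane, necessarily $L$, and $M=K_L$. We may therefore take $(k_1,m_1)=(2,3)$, and \eqref{eq:count} becomes
\[
\frac1{k_2m_2}+\frac1{3m_3}=\frac1{k_2}-\frac13+\frac1{|G|}.
\]
Since $3m_3<|G|$, this forces $k_2=2$ and $m_2\geq5$. The right side now exceeds $\frac16$, while $\frac1{14}+\frac1{12}$ and $\frac1{10}+\frac1{21}$ do not. Thus $m_2=5$, $m_3=4$ and $|G|=60$. But $A_5$ has no irreducible real module of dimension $6$.
\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $G$ be as in Theorem \ref{thm:main}, and let $\Gamma$ be the subgroup generated by its elements of odd order. Then $\Gamma$ is normal of $2$-power index, and has no subgroup of index $2$. By Lemma \ref{lem:classical}, $\chi(\Sigma^\Gamma)$ is odd, and $\Gamma$ is not cyclic. Choose $x$ in a component of $\Sigma^\Gamma$ of odd Euler characteristic, and put $V=T_x(\Sigma)$. We have the following.
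\begin{itemize}
\item[(a)] The dimension of $V^\Gamma$ is even, since a closed manifold of odd dimension has $\chi=0$.
\item[(b)] The group $\Gamma$ acts with determinant $1$ on every submodule of $V$, and each homomorphic image of $\Gamma$ in $SO(3)$ is cyclic of odd order, $A_4$ or $A_5$. Both statements hold because there is no subgroup of index $2$.
\item[(c)] By Lemma \ref{lem:low}, the fixed point set of a normal subgroup of $\Gamma$ is never a sphere of dimension at most $2$. In particular, $\dim V^P\geq3$ for every normal $p$-subgroup $P$.
\end{itemize}

\medskip\noindent
{\bf Assertion 1.} The group $\Gamma$ has a nonabelian minimal normal subgroup $N$.
\smallskip

Suppose not. Then $\Gamma$ has a nontrivial normal $p$-subgroup, whose fixed subspace has dimension $3$ or $4$ by (c). By (b), $\Gamma$ lies in $SO(3)\times SO(3)$ or in $SO(4)\times SO(2)$. In the second case, (c) shows that $\Gamma$ does not contain the central involution $(-I,I)$, so $\Gamma$ embeds in $SO(3)\times SO(3)\times SO(2)$. In both cases, by (b), $\Gamma$ is a subgroup of a product of groups that are cyclic of odd order, $A_4$ or $A_5$, and it projects onto every factor.

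The second derived subgroup $\Gamma''$ projects onto the factors $A_5$, and trivially to the others. A subdirect product of copies of $A_5$ is a direct product of copies of $A_5$, by induction on the number of factors. So $\Gamma''$ has no nontrivial abelian normal subgroup, and our supposition gives $\Gamma''=1$. Thus no factor is $A_5$.

Consequently $\Gamma$ has a normal Sylow $2$-subgroup $P$ with abelian quotient. The nontrivial irreducible real modules of an abelian group of odd order have dimension $2$, so $\dim V^P$ is even by (a). By (c) it is at least $4$. Hence $P$ embeds in $SO(2)$ and is cyclic, and no factor is $A_4$. Now $\Gamma$ is abelian of odd order. Each Sylow subgroup again has a fixed subspace of even dimension at least $4$, and is cyclic. So $\Gamma$ is cyclic, a contradiction.

\medskip\noindent
{\bf Assertion 2.} We have $N\cong A_5$ and $\Gamma=N\times C$, where $C$ is the centralizer of $N$ in $\Gamma$.
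\smallskip

Write $N\cong S^j$ with $S$ nonabelian simple. The group $S$ does not embed in $SU(2)$: it would miss the only involution $-I$, and so would be isomorphic to a subgroup of $SO(3)$ of odd order. Hence the nontrivial complex representations of $S$ have degree at least $3$. An irreducible constituent of the $N$-module $V\otimes\bC$ on which $i$ factors act nontrivially therefore has dimension at least $3^i\geq3i$. As $V$ is faithful, $j\leq2$. Since $\Gamma$ permutes the factors transitively and has no subgroup of index $2$, we get $j=1$.

By (c) and Lemmas \ref{lem:rot} and \ref{lem:norot}, the $N$-module $V$ is reducible. It has no irreducible summand of dimension $5$. For then $V^N$ would be a line, equal to $V^\Gamma$ by (b), contrary to (a). So $N$ embeds in $SO(4)$ and, being simple, in $SO(3)$. Thus $N\cong A_5$. The homomorphism $\Gamma\to\operatorname{Out}(N)\cong C_2$ is trivial, so $\Gamma=N\times C$.

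\medskip\noindent
{\bf Assertion 3.} The $N$-module $V$ is a sum of two irreducible modules of dimension $3$, and $\Sigma^N=\{x\}$.
\smallskip

If the first statement fails, then $V=U\oplus V^N$ with $U$ irreducible of dimension $4$ or $3$. In the first case a subgroup $Q\subset N$ of order $5$ has $V^Q=V^N$. Hence $\Sigma^N=\Sigma^Q\cong S^2$, contrary to (c).

In the second case $C$ acts on $U$ by real scalars, by Schur's lemma, and so trivially, by (b). Thus $C$ is identified with the image of $\Gamma$ in $SO(V^N)=SO(3)$. It is not cyclic, by (a), so it is $A_4$ or $A_5$. Both $N$ and $C$ then contain Klein four-groups, whose product $P$ has $V^P=0$. So $\Sigma^P$ has two points, and $\Sigma^\Gamma=\{x\}$ because $\chi(\Sigma^\Gamma)$ is odd. This contradicts Lemma \ref{lem:meet}, since $V=V^C\oplus V^N$.

This proves the first statement. It follows that a Klein four-group in $N$ fixes exactly two points of $\Sigma$. By (c), $N$ fixes only one of them.

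\medskip

We return to $G$. Suppose that $1\neq c\in G$ centralizes $N$. Then $c$ preserves $\Sigma^N=\{x\}$, and $V^c$ is a proper $N$-submodule of even dimension. By Assertion 3, $c$ is elliptic. The second fixed point of $c$, given by Proposition \ref{prop:elliptic}, is then fixed by $N$, which is impossible. So $N$ has trivial centralizer in $G$. Hence $N=\Gamma$ is normal in $G$, we have $\Sigma^G=\{x\}$, and $G$ embeds in $\operatorname{Aut}(N)\cong S_5$.

If $G\cong S_5$, take a transposition $\tau$ and an irreducible $N$-submodule $U$ of $V$. Then $\tau U\not\cong U$, so $V=U\oplus\tau U$. Thus $V^\tau=\{u+\tau u\mid u\in U\}$ has dimension $3$, and $\tau$ reverses orientation. This is excluded, so $G=N\cong A_5$.
\qed

\end{document}
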